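\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dio}{\mathrm{D}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{center}
{\Large \textbf{The global KAM theorem without glueing}}\\[.1in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of the global KAM theorem of Broer, Cushman and Fass\`o for bundles of Lagrangean tori. Up to small measure, the Diophantine tori split into finitely many disjoint compact families, each lying in one chart. The local KAM conjugacies can then be cut off so that their supports are disjoint, and no two of them need to be compared. In a complement we show, by a virial identity, that the set of Diophantine tori can also be prescribed in advance.
\end{abstract}

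\section{Introduction}

In a single action angle chart, KAM theory provides a smooth map, close to the identity, which carries the Diophantine motions of a nondegenerate integrable system to motions of a small perturbation. This local theorem is due to P\"oschel \cite{Pos}; see also \cite{CG,BHT}. Broer, Cushman and Fass\`o \cite{BCF} deduced from it the same statement on an arbitrary bundle of Lagrangean tori, where global action angle variables need not exist.

Their proof averages the local conjugacies over the overlaps of the charts. This requires three things: that two charts yield the same perturbed torus, that the two conjugacies onto this torus differ by a translation, and that convex combinations can be formed in the affine structure of the fibres. The first point is a uniqueness theorem for KAM tori. It is treated briefly in \cite{BCF} and is the subject of a separate paper by Broer and Takens \cite{BT}, which accompanies the journal version \cite{BCFT}.

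Our aim is to show that the theorem needs none of these three steps. We start from the same local theorem, and add only cut-off functions and the inner regularity of Lebesgue measure.

\subsection{Motivation}

The tori of an integrable system may form a nontrivial bundle, as measured by monodromy and the Chern class \cite{Duis}. The global KAM theorem says that most tori survive a perturbation as fibres of a nearby, isomorphic bundle. For this the conjugating map must be a diffeomorphism everywhere, but it has to respect the dynamics only over a set of large measure. Above thin walls between the charts we may therefore take it to be the identity, which is the same map in every chart. \medskip

\noindent\textbf{Remark.} The closest earlier argument is that of Rink \cite[Theorem 5.6]{Rink}, for a small annulus around a focus-focus value in two degrees of freedom. He slits the annulus, shows by explicit asymptotics that actions and frequencies are global coordinates on what remains, and extends P\"oschel's conjugacy across the slit by the identity. Extension by the identity is thus Rink's device. What we add is that no such global coordinates are needed: disjoint compact pieces of arbitrary shape suffice, and these exist for every bundle in every dimension. Reduction to small balls is also customary in estimating the measure of KAM tori \cite{BC}.

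\subsection{Formulation of the result}

Let $(M,\sigma)$ be a real analytic symplectic manifold of dimension $2n$, and let $\pi:M\to B$ be a real analytic bundle whose fibres $T_b=\pi^{-1}(b)$ are Lagrangean tori. It may be the regular part of a singular fibration, as in \cite{BCF}. The Liouville--Arnold theorem \cite{Arnold} gives, over a neighbourhood $U$ of any point of $B$, a real analytic action angle chart
\[
\varphi=(\alpha,a):\pi^{-1}(U)\to\mT^n\times A,\qquad A\subseteq\mR^n .
\]
We write $\mu$ for the image of Liouville measure under $\pi$. In action coordinates it is a constant multiple of Lebesgue measure.

Let $H:M\to\mR$ be real analytic and constant on the fibres. In a chart, $H=h(a)$ and $X_H=(\omega(a),0)$, where $\omega=\partial h/\partial a$. We assume that $H$ is \emph{nondegenerate}, meaning that each frequency map $\omega$ is a local diffeomorphism.

Fix an open, relatively compact set $B'\subseteq B$ and a complex neighbourhood $W$ of $M'=\pi^{-1}(B')$. A \emph{perturbation} is a real analytic function $F:M\to\mR$ such that $F|_{M'}$ extends holomorphically to $W$. The expressions `$F$ small' and `$F\to0$' refer to the compact-open topology on these extensions. A smooth map $\Phi$ \emph{conjugates over} a set $S\subseteq B$ if
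\begin{equation}\label{conj}
D\Phi\cdot X_H=X_{H+F}\circ\Phi\qquad\text{on }\pi^{-1}(S).
\end{equation}
Since $X_H$ is tangent to the fibres, this condition involves only the restrictions of $\Phi$ to the tori $T_b$ with $b\in S$.

\begin{description}
\item[Theorem 1.] \textsc{(KAM-global)} \cite{BCF}
For every $\varepsilon>0$ there is a compact set $C\subseteq B'$ and, for every sufficiently small perturbation $F$, a map $\Phi:M\to M$ such that
\begin{enumerate}
\item $C$ is nowhere dense and $\mu(B'\setminus C)<\varepsilon$;
\item $\Phi$ is a $C^\infty$ diffeomorphism of $M$, it is the identity outside a compact subset of $M'$ independent of $F$, and $\Phi\to\id$ in the $C^\infty$ topology as $F\to0$;
\item $\Phi$ conjugates over $C$. In other words, $\widehat\Phi_\ast X_H=X_{H+F}$ for $\widehat\Phi=\Phi|_{\pi^{-1}(C)}$.
\end{enumerate}
\end{description}

\noindent\textbf{Remarks.}
\begin{enumerate}
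\item If $\varepsilon$ is made to decrease slowly enough as $F\to0$, then $\mu(B'\setminus C)\to0$ and $\Phi\to\id$ together. As in \cite[Theorem 1]{BCF}, no rate is asserted.
\item We have $\Phi(M')=M'$, and the Jacobian of $\Phi$ tends to $1$ uniformly. So for small $F$ the perturbed tori fill $M'$ up to Liouville measure $2\varepsilon$.
\item The map $\Phi$ is an isomorphism from $\pi:M'\to B'$ to the smooth torus bundle $\pi\circ\Phi^{-1}:M'\to B'$, whose fibres over $C$ are the perturbed tori.
\end{enumerate}

\section{Proof}

We recall the local theorem, show how to cut off a local conjugacy, and then choose the set $C$. A family of maps, defined for small $F$, is called \emph{near-identity} if it has property 2 of theorem 1. Compositions and inverses of near-identity maps are again near-identity.

\subsection{The local KAM theorem}

For $\gamma>0$ and $\tau>n-1$ put
\[
\Dio_{\gamma,\tau}=\{w\in\mR^n \mid |\langle k,w\rangle|\ge\gamma|k|^{-\tau}\text{ for all }k\in\mZ^n\setminus\{0\}\},
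\]
where $|k|=\sum|k_i|$. These sets are closed. As $\gamma\downarrow0$ they increase to a set of full measure, because within a fixed ball the excluded slabs have total measure $\mathrm{O}(\gamma\sum_k|k|^{-\tau-1})=\mathrm{O}(\gamma)$.

The following is the only result of KAM theory that we use.

\begin{description}
\item[Theorem 2.] \textsc{(KAM-local)} \cite{Pos,BHT}
Let $A\subseteq\mR^n$ be an open ball. Let $h(a)$ be real analytic on a neighbourhood of $\overline A$, on which $\omega=\partial h/\partial a$ is a diffeomorphism onto its image. Let $K\subseteq A$ be compact with $\omega(K)\subseteq\Dio_{\gamma,\tau}$, and fix a complex neighbourhood $\mathcal D$ of $\mT^n\times\overline A$. If the real analytic function $f$ extends holomorphically to $\mathcal D$ and $\sup_{\mathcal D}|f|$ is small enough, then there is a $C^\infty$ map $G:\mT^n\times A\to\mT^n\times A$ with
\[
DG\cdot X_h=X_{h+f}\circ G\qquad\text{on }\mT^n\times K .
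\]
Moreover $G\to\id$ with all derivatives, uniformly on compact sets, as $\sup_{\mathcal D}|f|\to0$.
\end{description}

\noindent\textbf{Remark.} The usual formulation covers all frequencies in $\Dio_{\gamma,\tau}\cap\omega(A)$ at distance more than $\gamma$ from the boundary of $\omega(A)$. Ours follows by decreasing $\gamma$. It is an existence statement in one chart and asserts no uniqueness. \medskip

Call an open set $U$ a \emph{cell} if $\overline U\subseteq B'$ and some action angle chart, defined over a neighbourhood of $\overline U$, maps $U$ to a ball $A$ for which $h$ is as in theorem 2. Each point of $B'$ lies in a cell. We identify $U$ with $A$ and $\pi^{-1}(U)$ with $\mT^n\times A$. The inverse chart extends holomorphically to a map from some $\mathcal D$ into a compact subset of $W$. Hence $F\to0$ implies $\sup_{\mathcal D}|F\circ\varphi^{-1}|\to0$, and theorem 2 applies in every cell.

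\subsection{Cutting off}

Let $U$ be a cell and let $\chi\in C_c^\infty(U)$, regarded also as a function on $M$. Let $G:\pi^{-1}(U)\to M$ be smooth maps which, as $F\to0$, tend to the identity with all derivatives on compact sets. For small $F$ we can write $G=\id+g$ near $\pi^{-1}(\supp\chi)$, with $g$ small and $\mR^{2n}$-valued. Define
\[
G^\chi=\id+\chi g\quad\text{over }\supp\chi,\qquad G^\chi=\id\quad\text{elsewhere on }M .
\]

\begin{description}
\item[Lemma 1.] \textsc{(cut-off)}
The map $G^\chi$ is near-identity, maps $\pi^{-1}(\supp\chi)$ onto itself, and equals $G$ where $\chi=1$.
\end{description}

\noindent\textbf{Proof.}
Extend $\chi g$ by zero to $\mT^n\times\mR^n$. As $\chi$ is fixed, $\chi g\to0$ uniformly with all derivatives. Once $\|D(\chi g)\|\le\frac12$, the lift of $\id+\chi g$ to $\mR^{2n}$ is a diffeomorphism, by the contraction principle and the inverse function theorem. It commutes with the deck translations, so $\id+\chi g$ is a diffeomorphism of $\mT^n\times\mR^n$. This diffeomorphism fixes each point outside $\mT^n\times\supp\chi$, and so maps that compact set onto itself. Therefore $G^\chi$ is a diffeomorphism of $M$ with the stated properties. \hfill$\square$

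\subsection{Separation}

\noindent\textbf{Proof of theorem 1.}
Since $\mu(B')$ is finite, there are finitely many cells $U_1,\dots,U_N$ which cover $B'$ up to measure less than $\varepsilon/2$. Let $\omega^1,\dots,\omega^N$ be their frequency maps, let $Z$ be a countable dense subset of $B'$, and fix $\tau>n-1$. The Borel sets
\[
E_j=\{b\in U_j\mid\omega^j(b)\in\Dio_{\gamma,\tau}\}\setminus(Z\cup U_1\cup\dots\cup U_{j-1})
\]
are pairwise disjoint. As $\gamma\downarrow0$ their union increases to almost all of $\bigcup U_j$, so we can fix $\gamma$ with $\mu(B'\setminus\bigcup E_j)<\varepsilon/2$. By inner regularity there are compact sets $C_j\subseteq E_j$ with $\mu(E_j\setminus C_j)<\varepsilon/(2N)$. Then
\[
C=C_1\cup\dots\cup C_N
\]
satisfies $\mu(B'\setminus C)<\varepsilon$. It is compact and misses $Z$, hence is nowhere dense.

The $C_j$ are disjoint and compact. So there are functions $\chi_j\in C_c^\infty(U_j)$ with \emph{pairwise disjoint supports} and with $\chi_j=1$ on $C_j$. None of these choices depends on $F$.

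For small $F$, theorem 2 gives in each cell $U_j$ a map $G_j$ which conjugates over $C_j$. Put
\[
\Phi=G_1^{\chi_1}\circ\dots\circ G_N^{\chi_N}.
\]
By lemma 1 this map is near-identity. The $j$th factor preserves $\pi^{-1}(\supp\chi_j)$, and all other factors are the identity there. Hence $\Phi=G_j$ on $\pi^{-1}(C_j)$ for each $j$, and $\Phi$ conjugates over $C$. \hfill$\square$

\section{Prescribing the tori}

The proof of theorem 1 is complete, and does not depend on this section. It discards a small measure of Diophantine tori between the sets $C_j$, whereas the construction of \cite{BCF} makes no such cuts. We now show that these tori can be kept if desired, still using only theorem 2.

Call a compact set $C\subseteq B'$ \emph{Diophantine} if each of its points lies in a cell $U$ with $\omega(C\cap U)\subseteq\Dio_{\gamma,\tau}$ for some $\gamma$ and $\tau$.

\begin{description}
\item[Theorem 3.] \textsc{(prescribed tori)}
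Conclusions 2 and 3 of theorem 1 hold for every compact Diophantine set $C\subseteq B'$ and all sufficiently small $F$.
\end{description}

\noindent\textbf{Remark.} Two frequency maps differ locally by a matrix in $GL(n,\mZ)$, which affects only $\gamma$. So finite unions of compact Diophantine sets are Diophantine. In particular, if $B'$ is taken to be the union of the charts used in \cite[\S2.2]{BCF}, theorem 3 covers the set constructed there. \medskip

Here a uniqueness statement is used. The standard proofs of local uniqueness go through small divisor estimates, see for instance \cite{Sal}, and for convex Hamiltonians there is a variational proof \cite{FGS}. We integrate the classical virial identity instead. The idea of exploiting the accumulation of Diophantine tori is taken from \cite{BT}, and that of interpolating translations from \cite{BCF}.

\subsection{Uniqueness}

\begin{description}
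\item[Lemma 2.] \textsc{(accumulation)}
Given $\gamma$, $\tau$ and $\rho>0$, there are $0<\gamma'\le\gamma$ and $\tau'\ge\tau$ with the following property. If $w\in\Dio_{\gamma,\tau}$ and $|w_1|\le\rho$, then $w+(w_1/q)e_i\in\Dio_{\gamma',\tau'}$ for all integers $q\ge2$ and all standard basis vectors $e_i$.
\end{description}

\noindent\textbf{Proof.}
For $k\ne0$ put $x=|\langle k,w+(w_1/q)e_i\rangle|=q^{-1}|\langle qk+k_ie_1,w\rangle|$. If $q\ge2\rho|k|^{\tau+1}/\gamma$, the first expression gives $x\ge\frac12\gamma|k|^{-\tau}$. Otherwise we use the second. Since $0<|qk+k_ie_1|\le2q|k|$, it gives
\[
x\ge2^{-\tau}\gamma\,q^{-\tau-1}|k|^{-\tau}\ge2^{-\tau}\gamma\Big(\frac{\gamma}{2\rho}\Big)^{\tau+1}|k|^{-\tau-(\tau+1)^2}.
\]
So $\tau'=\tau+(\tau+1)^2$ and a small enough $\gamma'$ will do. \hfill$\square$

\begin{description}
\item[Lemma 3.] \textsc{(uniqueness)}
Let $K$ be a compact subset of a cell $U$, with $\omega(K)\subseteq\Dio_{\gamma,\tau}$. There is a near-identity map $\Phi$ which conjugates over $K$ and has the following property. If $\Psi$ is near-identity and $F$ is small enough, then $\Phi^{-1}\circ\Psi$ restricts to a translation of $T_b$ for every $b\in K$ over which $\Psi$ conjugates.
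\end{description}

\noindent\textbf{Proof.}
Use $w=\omega(a)$ as the coordinate on $U$, so that $X_H=(w,0)$. Choose $0<r<1$ such that the closed $r$-neighbourhood $L$ of $K$ lies in $U$. Take $\gamma',\tau'$ from lemma 2, with $\rho$ a bound for $|w_1|$ on $K$. Theorem 2, followed by lemma 1 with $\chi=1$ on $L$, gives a near-identity map $\Phi$ which conjugates over $L\cap\Dio_{\gamma',\tau'}\supseteq K$.

The vector field $R=\Phi^\ast X_{H+F}-X_H$ vanishes over $L\cap\Dio_{\gamma',\tau'}$. For $w\in K$ we have $w_1\ne0$, so by lemma 2 this set accumulates at $w$ along each coordinate direction. Hence both $R$ and $\partial R/\partial w$ vanish over $K$. Moreover $R\to0$ in $C^2$ over $L$ as $F\to0$. For small $F$, Taylor's formula thus gives, in Euclidean norms,
\begin{equation}\label{quad}
|R(\alpha,w+v)|\le|v|^2\qquad\text{for }\alpha\in\mT^n,\ w\in K,\ |v|\le r .
\end{equation}

Suppose that $\Psi$ conjugates over $w\in K$, and write
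\[
(\Phi^{-1}\circ\Psi)(\alpha,w)=(\alpha+u(\alpha),\,w+v(\alpha)).
\]
For small $F$ we have $|(u,v)|\le r$, uniformly in $w$. On this torus $\Phi^{-1}\circ\Psi$ carries $X_H$ to $X_H+R$. With a dot for the derivative $\sum w_i\,\partial/\partial\alpha_i$, this says
\[
\dot u=v+R_1,\qquad\dot v=R_2,
\]
where $(R_1,R_2)=R(\alpha+u,w+v)$. By (\ref{quad}) and the Cauchy--Schwarz inequality,
\[
\langle\dot u,v\rangle+\langle u,\dot v\rangle=|v|^2+\langle R_1,v\rangle+\langle u,R_2\rangle\ge(1-r)|v|^2 .
\]
The left side is the derivative of $\langle u,v\rangle$ along a constant vector field, so its integral over $\mT^n$ is zero. Thus $v=0$, and then $\dot u=0$ by (\ref{quad}). The linear flow with frequency $w$ has dense orbits, so $u$ is constant. \hfill$\square$

\subsection{Adding one cell at a time}

\noindent\textbf{Proof of theorem 3.}
Choose cells $U_1,\dots,U_N$ as in the definition of a Diophantine set, and functions $\chi_j\in C_c^\infty(U_j)$ such that the sets $\{\chi_j=1\}$ cover $C$. Let $\Phi_j$ be given by lemma 3 for $K=C\cap\supp\chi_j$. Using lemma 1, define near-identity maps
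\[
\Psi_0=\id,\qquad\Psi_j=\Psi_{j-1}\circ(\Psi_{j-1}^{-1}\circ\Phi_j)^{\chi_j}.
\]
We show by induction on $j$ that, for small $F$, the map $\Psi_j$ conjugates over each $b\in C$ with $\chi_i(b)=1$ for some $i\le j$.

If $\chi_j(b)=1$, then $\Psi_j=\Phi_j$ on $T_b$ and we are done. Otherwise $\Psi_{j-1}$ conjugates over $b$, by the induction hypothesis. The factor $(\Psi_{j-1}^{-1}\circ\Phi_j)^{\chi_j}$ then restricts to a translation of $T_b$. This is clear if $\chi_j(b)=0$. If $\chi_j(b)\ne0$, lemma 3 shows that $\Psi_{j-1}^{-1}\circ\Phi_j$ translates $T_b$ by a small vector $c$, so the factor translates it by $\chi_j(b)c$. Translations of $T_b$ preserve $X_H$, so $\Psi_j$ conjugates over $b$. The theorem follows with $\Phi=\Psi_N$. \hfill$\square$

\section{An application}

We recover the example of \cite{BCF}. The spherical pendulum on $T^\ast S^2$ has energy $H=\frac12\langle p,p\rangle+q_3$ and angular momentum $I=q_1p_2-q_2p_1$. Let $B$ be the set of regular values in the image of $\pi=(I,H)$. The torus bundle over $B$ has nontrivial monodromy around the isolated critical value $(0,1)$, see \cite{Duis}, and $H$ is nondegenerate at every point of $B$ by a theorem of Horozov \cite{Hor}.

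Take an open, relatively compact $B'\subseteq B$ containing a loop around $(0,1)$. By theorem 1, after a small analytic perturbation most of $M'$ is filled by invariant tori which are fibres of $\pi\circ\Phi^{-1}$. This bundle is defined over all of $B'$, including the gaps between the sets $C_j$, and it is isomorphic to the unperturbed one. In particular it has the same nontrivial monodromy.

\end{document}
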